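\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.28in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem*{theoremannounce}{Theorem}
\newtheorem*{acknowledgement}{Acknowledgement}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{convention}{Convention}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\DeclareMathOperator{\Col}{Col}
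\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Coleman maps in higher dimension]{On Coleman maps and explicit
reciprocity for CM formal groups of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Work on the equivariant Tamagawa number conjecture (ETNC) for abelian fields
and CM elliptic curves rests on Coleman power series and an explicit
reciprocity law. Both are tied to formal groups of dimension one. We extend
them to formal groups with complex multiplication of any dimension $r$, with
no condition on $p$ or on ramification. The $r$-th exterior power of the module
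of norm-coherent sequences is pseudo-isomorphic to the module of
trace-invariant $r$-forms, and the Taylor coefficients of these forms are
determinants of Bloch--Kato exponentials.
\end{abstract}
\maketitle

Let $E$ be an extension of $\Qp$ of finite degree $d$, let $H$ be a Lubin--Tate
group for $E$, and let $U$ be the module of norm-coherent sequences in its
division tower. Coleman's theorem \cite{Co} gives a map
\begin{equation}
U\longrightarrow\{\text{trace-invariant $1$-forms on }H\},\qquad
u\longmapsto d\log g_{u},\label{eq_classical}
\end{equation}
where a simple pole at the origin is allowed. The reciprocity laws of Wiles
\cite{Wi} and Kato \cite{Ka} express the Taylor coefficients of $d\log g_u$ at
torsion points through the exponential map of Bloch and Kato \cite{BK}.

Our interest comes from the ETNC of Burns and Flach \cite{BF}. It predicts that
a certain class in a relative $K$-group $K_{0}(\mathfrak{A},\mathbb{R})$
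vanishes. For regular orders $\mathfrak{A}$, Braunling \cite{Br} has given an
explicit identification of this group with $K_{1}$ of locally compact modules.
The class itself is harder to get hold of. Its $p$-part involves determinants
of Bloch--Kato exponentials, and if $\mathfrak{A}$ is a group ring one needs the
congruences between these determinants for varying characters. For abelian
fields and for CM elliptic curves, as in \cite{BG,Ru}, such information comes
from the map in Equation \ref{eq_classical}.

For a general CM motive the relevant formal group has higher dimension, and at a
non-ordinary prime it need not be a product of one-dimensional groups. Kings and
Sprang \cite{KS1,KS3} have shown that critical Hecke $L$-values still arise from
Taylor expansions of differential forms of top degree. What has been missing is
a counterpart of Equation \ref{eq_classical} which relates such forms to Galois
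cohomology. This paper constructs one.\medskip

So let $H$ be a formal group of height $d$ and dimension $r$, with an action of
$\OO_E$, over the integers $\oo$ of a sufficiently large $p$-adic field. Let
$\Sigma$ be the set of the $r$ embeddings through which $E$ acts on its Lie
algebra. Let $\eta$ be an invariant $r$-form, and let $\partial_{\sigma}$ for
$\sigma\in\Sigma$ be the corresponding invariant derivations. The Frobenius of
the special fibre is an element $\varpi\in\OO_E$. Put
\[
G:=E^{\times}/\varpi^{\ZZ},\qquad\Lambda:=\oo[[G]],\qquad
M:=\{\omega\in\Omega_{H}^{r}:[\varpi]_{\ast}\omega=\omega\},
\]
and let $U$ be the $\Lambda$-module of norm-coherent sequences in the abelian
extension of $E$ with group $G$. The precise definitions are in
\S\ref{sect_modules}.

\begin{theoremannounce}
Suppose $r\geq2$. There is a $\Lambda$-linear map
\[
\Col:\textstyle\bigwedge_{\Lambda}^{r}U\longrightarrow M
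\]
with the following properties.
\begin{enumerate}
\item Its kernel and cokernel are finitely generated over $\ZZ_p$, hence
pseudo-null. On all but at most two of the local factors of $\Lambda$ it is an
isomorphism of free modules of rank $\binom{d}{r}$.

\item Let $\delta$ be a de Rham character of $G$ with Hodge--Tate weight
$w_{\sigma}\geq1$ at $\sigma\in\Sigma$ and weight $0$ at the other embeddings.
Let $t$ be a torsion point of exact order $\pi^{n}$, where $\pi$ is a
uniformizer of $E$ and $n\geq1$ is at least the conductor exponent of the smooth
part of $\delta$. Then $\omega=\Col(u_{1}\wedge\cdots\wedge u_{r})$ satisfies
\[
\sum_{a\in G/(1+\pi^{n}\OO_E)}\delta(a)\,
\Big(\prod_{\sigma\in\Sigma}
\frac{\partial_{\sigma}^{w_{\sigma}-1}}{(w_{\sigma}-1)!}\Big)
\Big(\frac{[a]_{\ast}\omega}{\eta}\Big)(t)
=\pm\det\big(\langle u_{i},\exp d_{\sigma}\rangle\big)_{i,\sigma}.
\]
Here $d_{\sigma}$ is a basis of the $\sigma$-part of $D_{\mathrm{dR}}(\delta)$,
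and the product of the $d_{\sigma}$ is normalized by the $p$-adic periods of $H$.
\end{enumerate}
\end{theoremannounce}

Part (1) is Theorem \ref{thm_iso}. Part (2) is Theorem \ref{thm_rec}, and it
determines $\Col$. The prime $p$ is arbitrary, also $p=2$ or $p\leq r$, and $E$
may be wildly ramified. Up to an unramified twist, the theorem applies to every
de Rham character of $E$ whose weights are non-negative, with at least two of
them positive. The case of one positive weight is the classical one. We deduce
congruences of the kind mentioned above in Corollary \ref{cor_congruence}.\medskip

Where does the exterior power come from?\medskip

A polynomial of degree $r$ is a product of $r$ linear factors, unique up to
order and scaling. In the same way, a point of the universal cover of $H$ is a
section of $\OO(r)$ on the Fargues--Fontaine curve, and so it is a product of $r$
points of the universal cover of a Lubin--Tate group. Thus $H$ behaves like an
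$r$-th symmetric power. We shall see that $U$ is a first homology group and that
$M$ is an $r$-th homology group. Part (1) is then analogous to the formula
$H_{r}(\operatorname{Sym}^{r}X)=\bigwedge^{r}H_{1}(X)$ for an open Riemann
surface. For part (2), evaluation at a torsion point is a cohomology class
supported at one divisor. This divisor has $r$ distinct points, one for each
$\sigma\in\Sigma$, and each of them contributes one exponential.\medskip

For $r=1$ the theory has been developed much further by Schneider and Venjakob
\cite{SV} and by Berger and Fourquaux \cite{BeF}. There are also explicit
formulas for the Hilbert symbol of higher-dimensional formal groups, for example
by Abrashkin \cite{Ab}. These treat one unit at a time, expanded in one variable,
and they do not describe the forms on $H$. The Fourier theory of \cite{KS2}
interprets functions on $H$ as distributions. We stress that our results are
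local: we do not prove a new case of the ETNC here.

\begin{acknowledgement}
The geometry we use is that of Fargues' Abel--Jacobi map \cite{Fa}. The idea of
looking for exterior powers in products of Galois groups is the plectic
philosophy of Nekov\'{a}\v{r} and Scholl \cite{NS}, and Li-Huerta \cite{LH}
realized it over local fields by means of divisors on the curve. Lemma
\ref{lem_kunneth} is a cohomological form of Drinfeld's lemma, close to results
in \cite{CKZ,PZ}.
\end{acknowledgement}

\section{The two modules}\label{sect_modules}

\begin{convention}
The cyclotomic character has Hodge--Tate weight $1$. We write $G_E$ for the
absolute Galois group of $E$. The reciprocity map
$\rec:G_{E}\rightarrow\widehat{E^{\times}}$ is normalized so that on inertia it
is the Lubin--Tate character. Cohomology of $v$-sheaves means $v$-cohomology. For
locally spatial diamonds and finite constant coefficients it agrees with
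\'{e}tale cohomology \cite[\S14]{Sch}. The symbol $\pm$ stands for a sign which
depends at most on $r$.
\end{convention}

\subsection{Trace-invariant forms}

Let $\pi$ be a uniformizer of $E$ and $k$ its residue field. Let $K/\Qp$ be a
finite extension which receives all $d$ embeddings of $E$, with ring of integers
$\oo$ and residue field $\kappa$. Fix embeddings
$k\subseteq\kappa\subseteq\bar{k}$ and put $m:=[\kappa:k]$.

A \emph{CM formal group} is a connected $p$-divisible group $H$ over $\oo$ of
height $d$, with an action $a\mapsto[a]$ of $\OO_E$. Let $r$ be its dimension and
$R=\oo[[z_{1},\ldots,z_{r}]]$ its ring of functions. The Tate module $T_{p}H$ is
free of rank one over $\OO_E$. The space $\Lie(H)\otimes K$ is a sum of lines on
which $E$ acts through distinct embeddings. These form the set $\Sigma$, which we
order. Every non-empty set of embeddings occurs once $K$ is large enough
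\cite[\S3.7]{CCO}. Choose logarithms $\lambda_{\sigma}\in K[[z]]$ with
$\lambda_{\sigma}\circ[a]=\sigma(a)\lambda_{\sigma}$, put
$\eta:=\bigwedge_{\sigma\in\Sigma}d\lambda_{\sigma}$, and let the
$\partial_{\sigma}$ be dual to the $d\lambda_{\sigma}$.

Since a field of degree $d$ acts on $H_{\bar{k}}$, this group is isoclinic and
$E$ is its own centralizer in the endomorphism algebra. Hence the Frobenius
$z\mapsto z^{|\kappa|}$ of $H_{\kappa}$ is an element $\varpi\in\OO_E$. For
example, let $H_{\sigma}$ be the base change along $\sigma$ of a Lubin--Tate
group for $\pi$. It has $\Sigma=\{\sigma\}$ and Frobenius $\pi^{m}$.

Let $N_{n}:=H_{(z)}^{r}(R/p^{n})$. This is the free $\oo/p^{n}$-module on the
monomials all of whose exponents are negative. The residue pairing identifies
$\Omega_{H}^{r}=R\,dz_{1}\wedge\cdots\wedge dz_{r}$ with
$\Hom_{\oo}(\varinjlim N_{n},K/\oo)$. For $0\neq a\in\OO_E$ the \emph{trace}
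$[a]_{\ast}$ on $\Omega_{H}^{r}$ is the transpose of $[a]^{\ast}$. On the generic
fibre it is summation over the fibres of $[a]$. We set
\[
M:=\{\omega\in\Omega_{H}^{r}:[\varpi]_{\ast}\omega=\omega\}.
\]
On $M$ the traces extend to an action of $G=E^{\times}/\varpi^{\ZZ}$. We make $M$
a module over $\Lambda=\oo[[G]]$ by letting $a$ act as $[a]_{\ast}^{-1}$. For a
unit $a$ this is just $[a]^{\ast}$. Note that $M$ has no $p$-torsion.

\subsection{Norm-coherent sequences}

Let $E_{\infty}/E$ be the extension cut out by $\rec:G_{E}\twoheadrightarrow G$,
and put
\[
U:=\varprojlim_{E^{\prime}}\,(E^{\prime\times})_{p}^{\wedge}\otimes_{\ZZ_p}\oo.
\]
The limit runs over the finite subextensions, along the norm maps. By local class
field theory, $U=H_{1}(G_{E_{\infty}},\oo)$. Let $L/K$ be finite and let
$\delta:G\rightarrow L^{\times}$ be a continuous character. We write $L(\delta)$
for the Galois representation $\delta\circ\rec$. A class
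$c\in H^{1}(G_{E},L(\delta))$ restricts to a homomorphism on $G_{E_{\infty}}$,
and its value on $u\in U$ is denoted by $\langle u,c\rangle$.

Let $\CC$ be the Pontryagin dual of $R\Gamma(G_{E},\Cont(G,K/\oo))$. It computes
the homology of $G_{E}$ with coefficients in $\Lambda$. It is a perfect complex
of $\Lambda$-modules in homological degrees $0,1,2$, see \cite[Chapter 4]{Ne},
and by Tate's formula its Euler characteristic is $-d$. Shapiro's lemma and local
duality give
\[
H_{1}(\CC)=U,\qquad H_{0}(\CC)=\oo,\qquad
H^{2}(R\Hom_{\Lambda}(\CC,\Lambda))=\Lambda(-1)_{G_{E}}.
\]
The last two modules are cyclic over $\oo$. We call a prime of $\Lambda$
\emph{exceptional} if it lies in the support of one of them.

\begin{lemma}\label{lem_free}
If $\pp$ is not exceptional, then $U_{\pp}$ is free of rank $d$ and
$\CC_{\pp}\simeq U_{\pp}[1]$.
\end{lemma}

\begin{proof}
The complex $\CC\otimes^{\mathbf{L}}k(\pp)$ has no homology in degrees $0$ and
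$2$. So a minimal free model of $\CC_{\pp}$ is concentrated in degree $1$. The
Euler characteristic gives its rank.
\end{proof}

\subsection{Divisors on the curve}

Let $T=\Spa(A,A^{+})$ be an affinoid perfectoid space over $\bar{k}$ with
pseudo-uniformizer $\vartheta$. For a $p$-adic field $F$ with residue field
inside $\bar{k}$ we have the adic spaces
\[
\YY_{T,F}=\Spa W_{\OO_F}(A^{+})\smallsetminus\{[\vartheta]=0\},\qquad
Y_{T,F}=\YY_{T,F}\smallsetminus\{p=0\},\qquad
X_{T,F}=Y_{T,F}/\varphi_{F}^{\ZZ}.
\]
For a local field $F$ of characteristic $p$, the space $Y_{T,F}$ is the product
of $T$ and $\Spa F$ over the residue field. For $j\geq1$ let $P_{j}$ be the
$v$-sheaf of those $x\in\OO(Y_{T,E})$ with $\varphi_{E}(x)=\pi^{j}x$ which are
non-zero over every point of $T$. Let $\Div^{j}$ be the $v$-sheaf of effective
divisors of degree $j$ on $X_{T,E}$. We use the following facts.

\begin{enumerate}
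\item[(F1)] If $T$ is strictly totally disconnected, then
$R\Gamma(X_{T,F},\OO)=\Cont(|T|,F)$, in either characteristic
\cite[Proposition II.2.5]{FS}.

\item[(F2)] The map $P_{j}\rightarrow\Div^{j}$ is an $E^{\times}$-torsor. We have
$\Div^{1}=(\Spd E\times_{k}\Spd\bar{k})/\varphi^{\ZZ}$, with $\varphi$ acting on
the first factor, and the monodromy of $P_{1}\rightarrow\Div^{1}$ is the
reciprocity map \cite{Fa}.

\item[(F3)] The sum map $\add:(\Div^{1})^{j}\rightarrow\Div^{j}$ is surjective and
quasi-pro-\'{e}tale, and the symmetric group $\mathfrak{S}_{j}$ is transitive on
its geometric fibres \cite[\S2]{Fa}. It is proper, because $\Div^{1}$ is proper
\cite[\S II.1]{FS} and $\Div^{j}$ is separated \cite[\S2]{Fa}.
\end{enumerate}

Let $\sigma:E\rightarrow K$ be an embedding, and choose $i\geq0$ such that
$\sigma$ induces the $p^{i}$-th power map on $k$. Together with the $i$-th power
of the Witt vector Frobenius, $\sigma$ defines a map $Y_{T,K}\rightarrow Y_{T,E}$.
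We write $x_{\sigma}$ for the pullback of $x\in P_{j}(T)$. Then
\begin{equation}
(ax)_{\sigma}=\sigma(a)x_{\sigma},\qquad
(xx^{\prime})_{\sigma}=x_{\sigma}x_{\sigma}^{\prime},\qquad
\varphi_{K}(x_{\sigma})=\sigma(\pi)^{jm}x_{\sigma}.\label{eq_xsigma}
\end{equation}

Now let $\widetilde{H}=\varprojlim_{[\varpi]}H$ be the universal cover. Its
special fibre is the formal spectrum of $\kappa[[z^{1/p^{\infty}}]]$. Removing the
origin leaves a quasi-compact and quasi-separated perfectoid space $P_{\kappa}$,
on which $E^{\times}$ acts. By rigidity \cite[\S3.1]{SW}, a point
$s\in\widetilde{H}(A^{+})$ lifts uniquely to $\widetilde{H}(W_{\oo}(A^{+}))$. We
write $z(s)\in H(W_{\oo}(A^{+}))$ for the zeroth component of the lift. It
satisfies
\begin{equation}
z(as)=[a]z(s)\quad\text{for }a\in\OO_E,\qquad
\varphi_{K}(z(s))=z(\varpi s).\label{eq_z}
\end{equation}

\begin{lemma}\label{lem_periods}
There is an $E^{\times}$-equivariant isomorphism
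$P_{\kappa}\times_{\kappa}\bar{k}\cong P_{r}$. Under it,
$\lambda_{\sigma}(z(s))=c_{\sigma}s_{\sigma}$ for $\sigma\in\Sigma$, with
constants $c_{\sigma}\in\breve{K}^{\times}$.
\end{lemma}

\begin{proof}
Let $D$ be the rational covariant Dieudonn\'{e} module of $H_{\bar{k}}$.
Dieudonn\'{e} theory identifies $\widetilde{H}(A^{+})$ with the global sections
of the vector bundle of degree $r$ on $X_{T,\Qp}$ attached to $D$. At an untilt
over $K$, the logarithm becomes evaluation followed by the Hodge projection
$D\otimes\breve{K}\rightarrow\Lie(H)\otimes\breve{K}$. For both statements see
\cite[\S\S3--5]{SW} and \cite[Chapter 4]{FF}. As $D$ is free of rank one over
$E\otimes\breve{\mathbb{Q}}_{p}$, it comes from an $E$-isocrystal of rank one.
So the bundle is the pushforward of $\OO(r)$ from $X_{T,E}$. This gives the
isomorphism. The space $D\otimes\breve{K}$ is a sum of lines indexed by the
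embeddings of $E$. The component of $s$ in the $\sigma$-line is a non-zero
constant times $s_{\sigma}$, and the Hodge projection keeps the lines with
$\sigma\in\Sigma$. Hence the asserted formula holds at every point of $Y_{T,K}$,
and this suffices.
\end{proof}

\section{The comparison map}\label{sect_map}

From now on $r\geq2$. We fix an isomorphism as in Lemma \ref{lem_periods} and
write $P:=P_{r}$. Put
\[
W:=P\times_{\Div^{r}}(\Div^{1})^{r}.
\]
By (F3) this is a spatial diamond. A bar denotes the quotient by
$\varpi^{\ZZ}$. Thus $\overline{P}_{1}$, $\overline{P}$ and $\overline{W}$ are
$G$-torsors over $\Div^{1}$, $\Div^{r}$ and $(\Div^{1})^{r}$. Multiplication of
sections shows that $\overline{W}$ is the contracted product of the $r$ pullbacks
of $\overline{P}_{1}$. Using (F2), we also fix an isomorphism of
$\overline{P}_{1}$ with the torsor defined by $E_{\infty}$. Other choices of
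these two isomorphisms only multiply $\Col$ by an element of $G$.

For each of the three torsors $S$ define
\[
H_{i}(S):=\Hom_{\oo}\big(\varinjlim_{n}H^{i}(S,p^{-n}\oo/\oo),K/\oo\big),
\]
and let $a\in G$ act by $a_{\ast}^{-1}$. Lemmas \ref{lem_M} and
\ref{lem_kunneth} below identify
\begin{equation}
H_{r}(\overline{P})=M,\qquad H_{1}(\overline{P}_{1})=U,\qquad
H_{r}(\overline{W})=H_{r}(\CC\otimes_{\Lambda}^{\mathbf{L}}\cdots
\otimes_{\Lambda}^{\mathbf{L}}\CC).\label{eq_ident}
\end{equation}
In particular there is a $\Lambda$-multilinear cross product
$U^{r}\rightarrow H_{r}(\overline{W})$.

\begin{definition}
For $u_{1},\ldots,u_{r}\in U$ we put
$\Col(u_{1},\ldots,u_{r}):=\add_{\ast}(u_{1}\times\cdots\times u_{r})\in M$.
\end{definition}

\begin{theorem}\label{thm_iso}
The $\Lambda$-module $M$ is finitely generated and $\Col$ is alternating. The map
$\Col:\bigwedge_{\Lambda}^{r}U\rightarrow M$ becomes an isomorphism at every prime
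of $\Lambda$ which is not exceptional.
\end{theorem}

Three lemmata are needed, and the first two establish Equation \ref{eq_ident}.

\begin{lemma}\label{lem_M}
We have $H^{i}(P,\oo/p^{n})=0$ for $0<i<r$. There are isomorphisms
\[
e:N_{n}/([\varpi]^{\ast}-1)N_{n}\overset{\sim}{\longrightarrow}
H^{r}(\overline{P},\oo/p^{n}),
\]
compatible with changing $n$ and with pullback by $0\neq a\in\OO_E$. Consequently
$H_{r}(\overline{P})=M$.
\end{lemma}

\begin{proof}
Cover $P_{\kappa}$ by the $r$ perfectoid affinoids on which $|z_{i}|$ is maximal.
A function on the intersection of those with $i\in I$ is a series
$\sum c_{\nu}z^{\nu}$ over $\nu\in\ZZ[1/p]^{r}$, with $\nu_{j}\geq0$ for
$j\notin I$, and with only finitely many terms below any given total degree. The
\v{C}ech complex can be computed one monomial at a time, as for projective space.
It has cohomology in two degrees:
\[
H^{0}(P_{\kappa},\OO)=\kappa[[z^{1/p^{\infty}}]],\qquad
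H^{r-1}(P_{\kappa},\OO)=\bigoplus_{\nu_{1},\ldots,\nu_{r}<0}\kappa z^{\nu}.
\]
The same holds for $P$, with $\bar{k}$ in place of $\kappa$. There, Frobenius
minus one is surjective on $H^{0}$. It is injective on $H^{r-1}$, as one sees from
a term of lowest degree. The Artin--Schreier sequence and d\'{e}vissage give the
first claim.

On $P_{\kappa}$ we have the exact sequence of \'{e}tale sheaves
\begin{equation}
0\longrightarrow\oo/p^{n}\longrightarrow W_{\oo}(\OO)/p^{n}
\overset{\varphi_{K}-1}{\longrightarrow}W_{\oo}(\OO)/p^{n}\longrightarrow0.
\label{eq_AS}
\end{equation}
Substituting $z(s)$ maps the \v{C}ech complex of $R/p^{n}$ with respect to
$z_{1},\ldots,z_{r}$ to the \v{C}ech complex of $W_{\oo}(\OO)/p^{n}$. By Equation
\ref{eq_z} it carries $[\varpi]^{\ast}$ to $\varphi_{K}$. We claim that it induces
a quasi-isomorphism on the fibres of $\varphi_{K}-1$. It suffices to check this
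modulo a uniformizer of $\oo$. In degree $0$, the operator $\varphi_{K}-1$ is
bijective on the maximal ideals of both rings. In degree $r-1$ we have the
inclusion of the monomials with integer exponents, and $\varphi_{K}$ is locally
nilpotent on its cokernel. This proves the claim. Taking cohomology in degree $r$
gives $N_{n}/([\varpi]^{\ast}-1)\cong H^{r}(P_{\kappa},\oo/p^{n})$.

Since $H^{r-1}(P,\oo/p^{n})=0$, the groups $H^{r}(P_{\kappa},\oo/p^{n})$ and
$H^{r}(\overline{P},\oo/p^{n})$ are the invariants in $H^{r}(P,\oo/p^{n})$ under
the Frobenius of $\bar{k}/\kappa$ and under $\varpi$, respectively. The composite
of these two operators is a power of the absolute Frobenius, which acts trivially
on \'{e}tale cohomology. So the two groups agree. Finally, the dual of the
cokernel of $[\varpi]^{\ast}-1$ is the kernel of $[\varpi]_{\ast}-1$.
\end{proof}

Let $\mathbf{C}$ be a completed algebraic closure of $E$ and put
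$\widetilde{D}:=(\Spd\mathbf{C}\times_{k}\Spd\bar{k})/\varphi^{\ZZ}$. This is a
$G_{E}$-torsor over $\Div^{1}$.

\begin{lemma}\label{lem_kunneth}
Let $Q$ be a profinite set with a continuous action of $G_{E}^{j}$. Then
\[
R\Gamma\big((\widetilde{D}^{j}\times Q)/G_{E}^{j},\oo/p^{n}\big)
=R\Gamma\big(G_{E}^{j},\Cont(Q,\oo/p^{n})\big).
\]
In particular, the last two identifications in Equation \ref{eq_ident} hold.
\end{lemma}

\begin{proof}
By the Cartan--Leray spectral sequence and d\'{e}vissage, it suffices to prove
$R\Gamma(\widetilde{D}^{j}\times Q,\Fp)=\Cont(Q,\Fp)$ for all profinite sets $Q$.
We have $\Spd\mathbf{C}\times_{k}\Spd\bar{k}=\Spd\mathbf{C}\times\widehat{\ZZ}$,
and $\varphi$ translates the components. So for $j=1$ the complex is
$R\Gamma(\ZZ,\Cont(\widehat{\ZZ}\times Q,\Fp))=\Cont(Q,\Fp)$.

For the induction step we show $R\Gamma(S\times\widetilde{D},\Fp)=R\Gamma(S,\Fp)$
for every small $v$-sheaf $S$ over $\bar{k}$. By descent we may take $S=T$
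strictly totally disconnected. Then $T\times\widetilde{D}$ is the quotient of
$T\times_{k}\Spa\mathbf{C}^{\flat}$ by the Frobenius of the second factor. The
\'{e}tale cohomology is unchanged if we divide by the Frobenius of $T$ instead.
That quotient is the base change of $X_{T,F}$ to $\mathbf{C}^{\flat}$, for any
subfield $F=k((x))$ of $\mathbf{C}^{\flat}$. It is perfectoid. By (F1) and
exactness of the completed tensor product over $F$, the cohomology of its
structure sheaf is $\Cont(|T|,\mathbf{C}^{\flat})$ in degree $0$. On this ring
$f\mapsto f^{p}-f$ is surjective with kernel $\Cont(|T|,\Fp)$, as required.

Now take $Q=G$, with $G_{E}^{j}$ acting through the product of the reciprocity
maps. For $j=1$ the quotient is $\overline{P}_{1}$ and for $j=r$ it is
$\overline{W}$. The completed tensor power of a projective resolution for $G_E$
is one for $G_{E}^{r}$, which gives the tensor power of $\CC$.
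\end{proof}

\begin{lemma}\label{lem_transfer}
There is a $\Lambda$-linear map
$\tr:M\rightarrow H_{r}(\overline{W})^{\mathfrak{S}_{r}}$ with
\[
\add_{\ast}\circ\tr=r!\qquad\text{and}\qquad
\tr\circ\add_{\ast}=\sum_{g\in\mathfrak{S}_{r}}g_{\ast}.
\]
\end{lemma}

\begin{proof}
Put $A=\oo/p^{n}$. By (F3), the fibre of $\add:W\rightarrow P$ over a geometric
point is a finite union of copies of that point, permuted transitively by
$\mathfrak{S}_{r}$. As $\add$ is quasi-compact and quasi-separated, its direct
images can be computed on these fibres \cite[\S16]{Sch}. So the higher direct
images of $A$ vanish and $(\add_{\ast}A)^{\mathfrak{S}_{r}}=A$. The sum over
$\mathfrak{S}_{r}$ is therefore an $E^{\times}$-equivariant map
$\add_{\ast}A\rightarrow A$. It induces
$H^{r}(\overline{W},A)\rightarrow H^{r}(\overline{P},A)$, and $\tr$ is the dual
map. The identities hold already for the maps of sheaves.
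\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_iso}]
As $M$ has no $p$-torsion, $\tr$ is injective. Its target is finitely generated
over the noetherian ring $\Lambda$, hence so is $M$.

The $u_{i}$ have degree one. So $g_{\ast}$ permutes the factors of
$u_{1}\times\cdots\times u_{r}$ and multiplies by the sign of $g$. Since
$\add\circ g=\add$, the map $\Col$ is skew-symmetric. It is alternating because
$2$ is not a zero divisor on $M$.

Let $\pp$ be a prime which is not exceptional. By Lemma \ref{lem_free}, the cross
product identifies $H_{r}(\overline{W})_{\pp}$ with $U_{\pp}^{\otimes r}$, and the
invariants are the skew-symmetric tensors. By Lemma \ref{lem_transfer},
$\tr\circ\Col$ is the antisymmetrization map from $\bigwedge^{r}U_{\pp}$ to the
skew-symmetric tensors. This map is bijective, since $U_{\pp}$ is free and $2$ is
not a zero divisor in $\Lambda_{\pp}$. As $\tr$ is injective, both $\tr_{\pp}$ and
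$\Col_{\pp}$ are isomorphisms.
\end{proof}

The exceptional primes form the support of two cyclic $\oo$-modules, while
$\Lambda$ has dimension $d+1\geq3$. So part (1) of the theorem in the
introduction follows.

\section{Proof of reciprocity}

\subsection{Recollections on cohomology with supports}\label{subsect_supports}

Fix a finite extension $L/K$ with integers $\oo_{L}$. We write
$\YY_{T},Y_{T},X_{T}$ for the base changes of $\YY_{T,K},Y_{T,K},X_{T,K}$ to
$\oo_{L}$, and $\varphi:=\varphi_{K}\otimes1$. The space $Y_T$ lies over
$\breve{L}:=\breve{K}\otimes_{K}L$, and $\breve{L}^{\varphi=1}=L$.

Let $S$ be a small $v$-sheaf. Consider the pairs consisting of a strictly totally
disconnected $T$ over $S$ and an open subset of $X_{T}$. With coverings taken in
the second entry only, they form a ringed site $X_{S}$. Its cohomology is the
derived limit of the cohomology of the $X_{T}$. So (F1) gives
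\begin{equation}
R\Gamma(X_{S},\LL\otimes\OO)=R\Gamma(S,\LL)\label{eq_curve}
\end{equation}
for the $L$-local systems $\LL$ used below. This is compatible with pullback and
cup product. We define $\YY_{S}$ and $Y_{S}$ in the same way. An open or closed
subset of $X_{S}$ means a family of such subsets of the $X_{T}$ which is
compatible with pullback.

Let $\UU\subseteq X_{S}$ be open. Let $Z_{1},\ldots,Z_{j}$ be closed in $\UU$, and
suppose that their intersection $Z$ is closed in $X_{S}$. A section $\mu$ of a
sheaf $\mathcal{F}$ on $\UU\smallsetminus\bigcup Z_{i}$ defines a \v{C}ech class in
$H^{j-1}(\UU\smallsetminus Z,\mathcal{F})$. Its boundary lies in
$H_{Z}^{j}(\UU,\mathcal{F})=H_{Z}^{j}(X_{S},\mathcal{F})$. Forgetting the support,
we obtain the \emph{symbol}
\[
[\mu;Z_{1},\ldots,Z_{j}]\in H^{j}(X_{S},\mathcal{F}).
\]
As on any ringed space, it depends only on the data near $Z$ and commutes with
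pullback. It is additive if $Z$ is a finite disjoint union of closed sets.
Moreover,
\[
[\mu_{1}\cdots\mu_{r};Z_{1},\ldots,Z_{r}]
=\pm[\mu_{1};Z_{1}]\cup\cdots\cup[\mu_{r};Z_{r}].
\]

Let $\delta:G\rightarrow L^{\times}$ be a de Rham character. Let $\LL_{\delta}$ be
the local system on $\Div^{j}$ of continuous functions $f$ on $P_{j}$ with
$f(ax)=\delta(a)^{-1}f(x)$. For $j=1$ it corresponds to $L(\delta)$, and
$\add^{\ast}\LL_{\delta}=\LL_{\delta}^{\boxtimes r}$. A section of
$\LL_{\delta}\otimes\OO$ on an open subset of $X_{\Div^{j}}$ is a function $\mu$ on
the corresponding subset of $Y_{P_{j}}$ with
\begin{equation}
\varphi^{\ast}\mu=\mu\qquad\text{and}\qquad a^{\ast}\mu=\delta(a)^{-1}\mu.
\label{eq_section}
\end{equation}

We next describe the exponential in these terms. A point of $\Div^{1}(T)$ is given
by an untilt $T^{\sharp}$ over $E$. The preimage of $T^{\sharp}\subset X_{T,\Qp}$
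in $X_{T}$ is
\[
T^{\sharp}\otimes_{\Qp}L=\coprod_{\sigma}T^{\sharp}\otimes_{E,\sigma}L.
\]
Its $\sigma$-part is the zero locus $Z_{\sigma}:=\{x_{\sigma}=0\}$. In particular,
\emph{the $Z_{\sigma}$ are pairwise disjoint}. Functions with poles along the
$Z_{\sigma}$, together with their polar parts, form a resolution of $\OO$. Its
sections over $\widetilde{D}$ are the tensor product of $L$ with the fundamental
exact sequence
\[
0\longrightarrow\Qp\longrightarrow B_{\mathrm{cris}}^{\varphi=1}\longrightarrow
\BdR/\BdR^{+}\longrightarrow0,
\]
whose boundary map defines $\exp$ in \cite[\S3]{BK}. Thus the $\sigma$-part
$D_{\sigma}(\delta)$ of $D_{\mathrm{dR}}(L(\delta))$, which is a line over $L$, is
the space of formal Laurent sections of $\LL_{\delta}\otimes\OO$ along
$Z_{\sigma}$. If a section $\mu$ is meromorphic near $Z_{\sigma}$ and has the
expansion $d_{\sigma}\in D_{\sigma}(\delta)$, then
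\begin{equation}
[\mu;Z_{\sigma}]=\pm\exp d_{\sigma}\qquad\text{in}\qquad
H^{1}(\Div^{1},\LL_{\delta})=H^{1}(G_{E},L(\delta)).\label{eq_exp}
\end{equation}

Finally, we need the periods. Fix a continuous homomorphism
$\breve{L}\rightarrow\mathbf{C}$. It defines a point $y$ of
$Y_{\Spa\mathbf{C}^{\flat}}$ with completed local ring $\BdR^{+}$. If
$x\in P_{1}(\mathbf{C}^{\flat})$ and $x_{\sigma}(y)=0$, then
$d_{\sigma}\in D_{\sigma}(\delta)$ has a value $d_{\sigma}(x)\in\BdR$. A non-zero
element $v$ of $V_{p}H\subset\widetilde{H}(\OO_{\mathbf{C}})
=\widetilde{H}(\OO_{\mathbf{C}^{\flat}})$ is a point of $P(\mathbf{C}^{\flat})$. The
expansion of $\lambda_{\sigma}(z(v))$ at $y$ is the $p$-adic period
$\lambda_{\sigma}(v)\in\BdR^{+}$. It vanishes at $y$ for all $\sigma\in\Sigma$. By
Lemma \ref{lem_periods} and (F3), we can therefore write
$v=\prod_{\sigma\in\Sigma}x^{(\sigma)}$ with
$x^{(\sigma)}\in P_{1}(\mathbf{C}^{\flat})$ and $x_{\sigma}^{(\sigma)}(y)=0$.

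\subsection{Proof}

Let $n\geq1$ and $G_{n}:=G/(1+\pi^{n}\OO_E)$. Let $\delta$ be a character of $G$ of
the form
\[
\delta(a)=\chi(a)\prod_{\sigma\in\Sigma}\sigma(a)^{w_{\sigma}}
\qquad(a\in E^{\times}),
\]
where $w_{\sigma}\geq1$ and $\chi$ is trivial on $1+\pi^{n}\OO_E$. Let $t$ be a
point of $H$ of exact order $\pi^{n}$. We take $L$ so large that it contains the
values of $\delta$, the coordinates of $t$, and those of the $\pi^{n}$-torsion of
all the $H_{\sigma}$. A family of elements $d_{\sigma}\in D_{\sigma}(\delta)$ for
$\sigma\in\Sigma$ is called \emph{normalized} if
\[
\prod_{\sigma\in\Sigma}d_{\sigma}(x^{(\sigma)})
=\prod_{\sigma\in\Sigma}\lambda_{\sigma}(v)^{-w_{\sigma}}
\]
for a lift $v=\prod x^{(\sigma)}\in V_{p}H$ of $t$. This condition depends neither
on the lift nor on its factorization.

\begin{theorem}\label{thm_rec}
Normalized families exist. For each of them, and for
$\omega=\Col(u_{1}\wedge\cdots\wedge u_{r})$,
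\[
\sum_{a\in G_{n}}\delta(a)\,\Big(\prod_{\sigma\in\Sigma}
\frac{\partial_{\sigma}^{w_{\sigma}-1}}{(w_{\sigma}-1)!}\Big)
\Big(\frac{[a]_{\ast}\omega}{\eta}\Big)(t)
=\pm\det\big(\langle u_{i},\exp d_{\sigma}\rangle\big)_{i,\sigma}.
\]
\end{theorem}

We shall write down one class on $\Div^{r}$ and compute it in two ways. The
function $z$ maps $Y_{P}$ to the generic fibre of $H$, and we abbreviate
$\lambda_{\sigma}\circ z$ to $\lambda_{\sigma}$. Put
\[
Z:=\{\lambda_{\sigma}=0\text{ for all }\sigma\in\Sigma\},\qquad
Z_{t}:=\{z=t\},\qquad\UU_{t}:=\{z\in t+B\}.
\]
Here $B$ is a small open subgroup of the generic fibre which the
$\lambda_{\sigma}$ map isomorphically onto a closed polydisc. It is torsion-free
and stable under $\OO_E$, and $Z\cap\UU_{t}=Z_{t}$. As $t\neq0$, we may also assume
that one of the functions $z_{i}-t_{i}$ has no zero on $B$.

\begin{lemma}\label{lem_tubes}
The set $\UU_{t}$ is stable under $1+\pi^{n}\OO_E$. The sets $a^{-1}\UU_{t}$ for
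$a\in E^{\times}/(1+\pi^{n}\OO_E)$ are pairwise disjoint and cover $Z$. The
Frobenius $\varphi$ permutes them in the same way as $\varpi$. All this holds for
$r=1$ as well.
\end{lemma}

\begin{proof}
The first claim is clear. Suppose $\UU_{t}$ meets $a^{-1}\UU_{t}$. By symmetry we
may assume $a\in\OO_E$. Then $[a]t-t$ is a torsion point of $B$, so it is zero and
$a\equiv1$ modulo $\pi^{n}$. At a point of $Z$, the values $z(\varpi^{-j}s)$ are
torsion points, and they form an element of $V_{p}H$. It is non-zero because $s$
is. As $E^{\times}$ is transitive on $V_{p}H\smallsetminus0$, we have $z(as)=t$ for
some $a$. The claim about $\varphi$ follows from Equation \ref{eq_z}.
\end{proof}

Let $\Phi$ be the function on $\coprod a^{-1}\UU_{t}$ which equals $\chi(a)$ on
$a^{-1}\UU_{t}$, and put
\[
\mu:=\Phi\cdot\prod_{\sigma\in\Sigma}\lambda_{\sigma}^{-w_{\sigma}}.
\]
Then $a^{\ast}\mu=\delta(a)^{-1}\mu$ and $\varphi^{\ast}\mu=\varpi^{\ast}\mu=\mu$.
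So Equation \ref{eq_section} holds, and we obtain the class
\[
\gamma:=\big[\mu;(\{\lambda_{\sigma}=0\})_{\sigma\in\Sigma}\big]
\in H^{r}(\Div^{r},\LL_{\delta}).
\]

\begin{lemma}\label{lem_galois}
There is a normalized family $(d_{\sigma})$ such that
\[
\add^{\ast}\gamma=\pm\sum_{\beta}\ \bigcup_{\sigma\in\Sigma}
\pr_{\beta(\sigma)}^{\ast}\exp d_{\sigma},
\]
where $\beta$ runs through the bijections $\Sigma\rightarrow\{1,\ldots,r\}$ and the
cup product is taken in the order of $\Sigma$.
\end{lemma}

\begin{proof}
(Step 1) We construct the factors. Apply Lemmas \ref{lem_periods} and
\ref{lem_tubes} to $H_{\sigma}$ and a point of exact order $\pi^{n}$. Using the
same character $\chi$, we get a locally constant function $\Phi_{\sigma}$ on an
invariant neighbourhood of $\{x_{\sigma}=0\}$ in $Y_{P_{1}}$. We remove the loci
$\{x_{\tau}=0\}$ with $\tau\neq\sigma$ from this neighbourhood. By Equation
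\ref{eq_xsigma}, $\varphi^{\ast}$ multiplies
$\Phi_{\sigma}\prod_{\tau\in\Sigma}x_{\tau}^{-w_{\tau}}$ by $\delta(\pi)^{-m}$.
This is a unit, since $G$ is compact. So we can choose $c\in\breve{L}^{\times}$
with $\varphi(c)=\delta(\pi)^{m}c$. Then
\[
\mu_{\sigma}:=c\,\Phi_{\sigma}\prod_{\tau\in\Sigma}x_{\tau}^{-w_{\tau}}
\]
satisfies Equation \ref{eq_section}. It is a meromorphic section of
$\LL_{\delta}\otimes\OO$ near $Z_{\sigma}$.

(Step 2) We determine the support of $\add^{\ast}\gamma$. Write
$x^{1},\ldots,x^{r}$ for the coordinates on $P_{1}^{r}$. By Lemma
\ref{lem_periods}, $\lambda_{\sigma}$ pulls back to
$c_{\sigma}x_{\sigma}^{1}\cdots x_{\sigma}^{r}$. At a point of the support, each
$\sigma\in\Sigma$ therefore has an index $i$ with $x_{\sigma}^{i}=0$. The
$Z_{\sigma}$ are disjoint, so no index serves for two embeddings. Since
$|\Sigma|=r$, the support is the disjoint union of the closed sets
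\[
Z_{\beta}:=\bigcap_{\sigma\in\Sigma}\pr_{\beta(\sigma)}^{-1}Z_{\sigma}.
\]
Near $Z_{\beta}$, the zero locus of $\lambda_{\sigma}$ is
$\pr_{\beta(\sigma)}^{-1}Z_{\sigma}$.

(Step 3) Near $Z_{\beta}$ we compare $\add^{\ast}\mu$ with
$\prod_{\sigma}\pr_{\beta(\sigma)}^{\ast}\mu_{\sigma}$. Locally on $Y_{P_{1}^{r}}$,
each of them is an element of $\breve{L}^{\times}$ times
$\prod_{\tau\in\Sigma}\prod_{i}(x_{\tau}^{i})^{-w_{\tau}}$. So their quotient is
locally constant, and it is invariant under $(E^{\times})^{r}$ and $\varphi$. The
preimage of $Z_{\beta}$ in $Y_{P_{1}^{r}}$ is an $(E^{\times})^{r}$-torsor over
$\Spd\breve{L}$, because an untilt over $\breve{L}$ determines all $r$ divisors.
Hence the quotient is a single element of $\breve{L}^{\times}$ along $Z_{\beta}$,
and so on an invariant neighbourhood of it. By $\varphi$-invariance this element
lies in $L^{\times}$, and by symmetry it does not depend on $\beta$. We rescale one
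$\mu_{\sigma}$ to make it $1$.

Let $d_{\sigma}$ be the expansion of $\mu_{\sigma}$ along $Z_{\sigma}$. The
asserted formula follows from the properties of symbols and Equation
\ref{eq_exp}. To see that the family is normalized, expand the identity
$\add^{\ast}\mu=\prod\pr_{\beta(\sigma)}^{\ast}\mu_{\sigma}$ at the point given by
$y$ and the $x^{(\sigma)}$. There $z=t$, and so $\Phi=1$.
\end{proof}

For the second computation we must compare symbols with the classes of Lemma
\ref{lem_M}. Let
\[
h=g\cdot\prod_{i=1}^{r}(z_{i}-t_{i})^{-b}\qquad\text{with}\qquad
g\in\oo_{L}[z],\quad b\geq1.
\]
The expansion of $h$ in negative powers of the $z_{i}$ converges $p$-adically. So
$h$ defines compatible elements of all the $N_{j}\otimes\oo_{L}$, and thus a class
$e(h)\in H^{r}(\overline{P},\oo_{L})$. By construction, its value on $\omega\in M$
is the Grothendieck residue of $h\omega$ at $t$:
\begin{equation}
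\langle\omega,e(h)\rangle=\Res_{t}(h\omega).\label{eq_residue}
\end{equation}
By Lemma \ref{lem_tubes}, $\UU_{t}$ maps isomorphically onto an open subset of
$X_{P}$, and the image of $Z_{t}$ is closed in $X_P$. So $h|_{\UU_{t}}$ also has a
symbol.

\begin{lemma}\label{lem_compare}
The image of $e(h)$ in $H^{r}(P,L)=H^{r}(X_{P},\OO)$ is
$\pm[h;\{z_{1}=t_{1}\},\ldots,\{z_{r}=t_{r}\}]$.
\end{lemma}

\begin{proof}
(Step 1) We first describe $e(h)$ near the locus $p=0$. For a strictly totally
disconnected $T=\Spa(A,A^{+})$, let $\mathcal{R}^{\mathrm{int}}(T)$ be the ring of
germs of functions on $\YY_{T}$ along $p=0$. Let $\mathcal{R}(T)$ be the ring of
germs on punctured neighbourhoods. These are the Robba rings of \cite{KL}. The
space $X_{T}$ is the quotient of any of the standard punctured neighbourhoods by
$\varphi$. So $\varphi-1$ on $\mathcal{R}(T)$ computes $R\Gamma(X_{T},\OO)$.

On $\mathcal{R}^{\mathrm{int}}(T)$, the operator $\varphi-1$ is surjective with
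kernel $\Cont(|T|,\oo_{L})$. We recall the argument, for which we may take $L=K$.
The statement holds for $W_{\oo}(A)$ by Artin--Schreier theory. For
$f\in W_{\oo}(A)$ let $|f|_{j}$ be the largest norm of its first $j$
Teichm\"{u}ller coefficients. Then $f$ lies in $\mathcal{R}^{\mathrm{int}}(T)$
exactly if $|f|_{j}$ grows at most exponentially. If $\varphi f-f=f^{\prime}$, then
$|f|_{j}^{|\kappa|}\leq\max(|f|_{j},|f^{\prime}|_{j})$. Hence
$|f|_{j}\leq\max(1,|f^{\prime}|_{j})$, which proves the statement.

Let $\mathcal{V}\subset\YY_{P}$ be the open set on which $z$ differs from the
finitely many points $[\varpi^{j}]t$ with $j\geq0$. It contains the locus $p=0$,
and $\varphi^{-1}\mathcal{V}\subseteq\mathcal{V}$. The function $h$ defines a
\v{C}ech class in $H^{r-1}(\YY_{P}\smallsetminus Z_{t},\OO)$. We restrict it to
$\mathcal{V}$ and then to $H^{r-1}(P,\mathcal{R}^{\mathrm{int}})$. Apply the
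boundary map for $\varphi-1$. The result is a class in $H^{r}(P,\oo_{L})$, and
modulo every power of $p$ it is the class defined by $h$ and Equation
\ref{eq_AS}. So it is the image of $e(h)$. Mapping
$\mathcal{R}^{\mathrm{int}}$ to $\mathcal{R}$, we conclude that the image of $e(h)$
in $H^{r}(X_{P},\OO)$ is the boundary of $h\in H^{r-1}(P,\mathcal{R})$ for
$\varphi-1$.

(Step 2) We compute this boundary with cochains. Let $I^{\bullet}$ be an injective
resolution of $\OO$ on $X_{P}$. We evaluate it on open subsets of $Y_{P}$, and its
restriction maps are surjective. Represent the \v{C}ech class of $h$ by a cocycle
in $I^{r-1}(Y_{P}\smallsetminus Z_{t})$. On the open set $\{z\in B\}$, one member of
the \v{C}ech cover is the whole space. Since $r\geq2$, the class vanishes there.
So we may choose the cocycle to be zero on $\{z\in B\}$. Extend it to a cochain
$\tilde{h}\in I^{r-1}(Y_{P})$. Then $d\tilde{h}$ is supported on $Z_{t}$, and the
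symbol in the lemma is represented by the $\varphi$-invariant cocycle
\[
\zeta:=\sum_{j\in\ZZ}(\varphi^{j})^{\ast}d\tilde{h}.
\]
Now put $\xi:=\sum_{j\geq0}(\varphi^{j})^{\ast}\tilde{h}$. The $j$-th term vanishes
on $\{[\varpi^{j}]z\in B\}$. These open sets increase with $j$ and exhaust $Y_{P}$,
so the sum is locally finite. We have $\xi-\varphi^{\ast}\xi=\tilde{h}$. For
$j\geq1$, the support of $(\varphi^{-j})^{\ast}d\tilde{h}$ lies in
$\{z=[\varpi^{j}]t\}$, which does not meet $\mathcal{V}$. Hence $d\xi=\zeta$ on
$\mathcal{V}\cap Y_{P}$.

Thus, in the fibre of
$1-\varphi^{\ast}:I^{\bullet}(\mathcal{V}\cap Y_{P})\rightarrow
I^{\bullet}(\varphi^{-1}\mathcal{V}\cap Y_{P})$, the pair $(\zeta,\tilde{h})$ is
the coboundary of $(\xi,0)$. So $(\zeta,0)$ is cohomologous to $(0,-\tilde{h})$.
Passing to germs at $p=0$ and using Step 1 proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rec}]
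Both $P$ and $W$ are quasi-compact and quasi-separated. So for $P$,
$\overline{P}$ and $\overline{W}$, cohomology with coefficients in $L$ arises from
cohomology with coefficients in $\oo_{L}$ by inverting $p$. On $\overline{P}$ and
$\overline{W}$ the local system $\LL_{\delta}$ is canonically trivial. Hence we can
evaluate $\gamma$ on $\omega$. By the definition of $\Col$ and Lemma
\ref{lem_galois},
\begin{align*}
\langle\omega,\gamma\rangle
&=\langle u_{1}\times\cdots\times u_{r},\add^{\ast}\gamma\rangle\\
&=\pm\sum_{\beta}\operatorname{sgn}(\beta)\prod_{\sigma\in\Sigma}
\langle u_{\beta(\sigma)},\exp d_{\sigma}\rangle
=\pm\det\big(\langle u_{i},\exp d_{\sigma}\rangle\big).
\end{align*}
The determinant is the same for all normalized families, since two of them differ
by scalars with product $1$.

On the other hand, the $\lambda_{\sigma}$ are local coordinates at $t$. In the local
cohomology of the affinoid $t+B$ at $t$, the class of
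$\prod\lambda_{\sigma}^{-w_{\sigma}}$ is therefore equal to the class of some
$h=g\prod(z_{i}-t_{i})^{-b}$ with $g\in L[z]$. We extend $e$ to such $h$ by
linearity. Pulling back along $z$, we see that $h$ and
$\prod\lambda_{\sigma}^{-w_{\sigma}}$ have the same symbol on $\UU_{t}$.

The image of $Z$ in $X_{P}$ is the disjoint union of the images of $a^{-1}Z_{t}$
for $a\in G_{n}$. On $a^{-1}\UU_{t}$ we have
$\mu=\delta(a)\,a^{\ast}\prod\lambda_{\sigma}^{-w_{\sigma}}$. So Lemma
\ref{lem_compare} gives
\[
\gamma=\pm\sum_{a\in G_{n}}\delta(a)\,a^{\ast}e(h)
\]
in $H^{r}(P,L)$. By Lemma \ref{lem_M} we have $H^{r-1}(P,L)=0$, so
$H^{r}(\overline{P},L)$ injects into $H^{r}(P,L)$. Hence the identity holds on
$\overline{P}$. With Equation \ref{eq_residue} we get
\[
\langle\omega,\gamma\rangle
=\pm\sum_{a\in G_{n}}\delta(a)\,\Res_{t}
\frac{[a]_{\ast}\omega}{\prod_{\sigma}\lambda_{\sigma}^{w_{\sigma}}}.
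\]
Computed in the coordinates $\lambda_{\sigma}$, these residues are the Taylor
coefficients which appear in the theorem.
\end{proof}

For fixed weights and fixed $n$, the characters $\delta$ form a torsor under the
character group of $G_{n}$. So Fourier inversion recovers all Taylor coefficients
of $\omega$ at $t$, and Theorem \ref{thm_rec} determines $\Col$. The fact that
$\omega$ has integral coefficients now gives congruences between the
determinants.

\begin{corollary}\label{cor_congruence}
Scale the $\lambda_{\sigma}$ so that $\eta$ generates $\Omega_{H}^{r}$. Suppose
all $w_{\sigma}$ equal $1$, and let $L$ contain the values of all characters of
$G_{n}$. For $u_{1},\ldots,u_{r}\in U$ there is an element $\theta$ of the integral
group ring $\oo_{L}[G_{n}]$ such that
\[
\psi(\theta)=\det\big(\langle u_{i},\exp d_{\sigma}^{\psi}\rangle\big)_{i,\sigma}
\]
for every character $\psi$ of $G_{n}$. Here $(d_{\sigma}^{\psi})$ is a normalized
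family for $\delta\psi$.
\end{corollary}

\begin{proof}
Take $\theta=\pm\sum_{a\in G_{n}}\delta(a)\,([a]_{\ast}\omega/\eta)(t)\cdot a$ with
$\omega=\Col(u_{1}\wedge\cdots\wedge u_{r})$. The values of $\delta$ are units, and
$[a]_{\ast}\omega/\eta$ lies in $R$.
\end{proof}

We close with two expectations which we have not proved.

\begin{conjecture}
The form $\Col(u_{1}\wedge\cdots\wedge u_{r})$ can be obtained from the Coleman
power series of the $u_{i}$ by a limit of iterated traces, with no use of
perfectoid spaces.
\end{conjecture}

The second concerns weights outside the range of Theorem \ref{thm_rec}.

\begin{conjecture}
The reciprocity law extends to $w_{\sigma}\leq0$, with primitives in place of
derivatives and with Bloch--Kato logarithms on the right. For weight zero the
right-hand side is the equivariant regulator formed with the $p$-adic logarithms
at $\sigma\in\Sigma$.
\end{conjecture}

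\begin{remark}
The formal group of a CM abelian variety is a product of groups of the kind
considered here, one for each of the relevant primes above $p$. Theorem
\ref{thm_iso} turns trace-invariant forms on such groups into elements of exterior
powers of local Iwasawa cohomology. It is natural to apply this to the classes of
Kings and Sprang \cite{KS1,KS3}. The ETNC predicts that the outcome is the
localization of a global class. That is a global statement, and the arguments of
this paper do not address it.
\end{remark}

\end{document}
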